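# Black holes in massive dynamical Chern–Simons gravity: end state and late-time tail of the scalar hair at decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive scalar coupled to the Pontryagin density grows hair around a rotating black hole, and simulations have suggested that this hair ends in an oscillating steady state. We determine its fate in the decoupling approximation, for every subextremal spin and every nonzero scalar mass. We prove that the axisymmetric field converges to a unique stationary configuration, which falls off as $r^{-7}$ rather than exponentially. Each multipole approaches it through an oscillating $t^{-5/6}$ tail. We obtain the amplitude, radial profile and phase of the tail, with an error $O(t^{-1+\epsilon})$. To our knowledge, this is the first proof of the late-time tail of a massive scalar on a rotating black hole.

## I. Introduction

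A Kerr black hole (BH) is fixed by its mass and spin, so further structure around it points to new fields or new gravitational interactions. Two such ingredients meet in massive dynamical Chern–Simons (dCS) gravity. The first is a scalar mass $\mu$, which traps the field in long-lived quasibound states (QBSs) [1]. The second is a coupling to the Pontryagin density [2], which gives a rotating BH dipolar hair [3].

Richards, Dima and Witek [4] simulated the two effects together on a fixed Kerr background. They found a dipole near the BH joined to an oscillating cloud, and proposed an oscillating steady state as the outcome. Ghadiri, Richards and Witek [5] have since simulated the Gauss–Bonnet analogue, where they fit a $t^{-5/6}$ decay at large masses. Chung [6] constructed stationary hair numerically for $a\le0.8M$ and $\mu M\le0.2$, using an ansatz with Yukawa fall-off.

The $t^{-5/6}$ tail was predicted by Koyama and Tomimatsu [7] and seen numerically on Kerr by Burko and Khanna [8]. Rigorous results for scalars are confined to spherical symmetry. Pasqualotto, Shlapentokh-Rothman and Van de Moortel [9] derived the tail of each multipole on Reissner–Nordström, and the last two authors proved polynomial decay of the sum over multipoles [10]. For rotating BHs, a $t^{-5/6}$ rate is known for Dirac fields of bounded angular momentum [11]. Häfner [12] proved asymptotic completeness for nonsuperradiant scalar modes, which gives no rate.

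Rotation adds a real difficulty. It couples each spherical multipole to infinitely many spheroidal modes, and these carry arbitrarily long-lived QBSs. The dCS source also extends to infinity. We control both effects in order to answer three questions:

1. What does the hair settle to?
2. What determines its spectrum near the frequency $\mu$?
3. How do its oscillations die away?

The answers are as follows.

1. It settles to a unique stationary solution with a power-law fall-off (Theorems 1 and 3). There is no oscillating axisymmetric steady state.
2. To leading order, the QBSs accumulating at $\mu$ are governed by one reflection coefficient $\gamma_\ell$, with $|\gamma_\ell|<1$ (Proposition 3).
3. Each multipole obeys the explicit law (19) (Theorem 2). For hair grown from zero data, the exponent $5/6$ is attained for all but a discrete set of masses (Proposition 4).

Summing a geometric series of reflections by stationary phase follows Refs. [7, 9], and the threshold structure is that of quantum defect theory [13]. The new ingredients are estimates uniform in the spheroidal index and an exact connection formula at the mass threshold of Kerr.

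Section II sets up the problem, Sec. III describes the method, Sec. IV contains the results, and Sec. V concludes. The appendices supply the supporting proofs. We use $G=c=\hbar=1$ and signature $(-,+,+,+)$.

## II. Setting the stage

### A. Field equation and background

We use Boyer–Lindquist coordinates on Kerr with $|a|<M$, and write
$$b=\sqrt{M^2-a^2},\quad r_+=M+b,\quad \rho=r-M,\quad \Delta=\rho^2-b^2,$$
$$K=r^2+a^2,\quad K_+=K(r_+),\quad \Sigma=r^2+a^2\cos^2\theta,\quad dr_*/dr=K/\Delta .$$
In the normalization of Ref. [4], the decoupled scalar with $\mu>0$ obeys
$$(\Box-\mu^2)\Theta+\mathcal P=0,\qquad \mathcal P=\frac{\hat\alpha M^2}{4}\,{}^*\!RR=12\hat\alpha M^4\,\mathrm{Im}\,(r-ia\cos\theta)^{-6}.\tag{1}$$

The source is axisymmetric. Hence every $m\neq0$ component solves exactly the same equation as in general relativity, and may be superradiantly unstable [14]. The hair lies in the $m=0$ sector, to which we now restrict. We study the multipoles extracted in simulations,
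$$[u]_\ell(r)=\int u\,Y_\ell\,d\Omega,\qquad Y_\ell\equiv Y_{\ell0}.$$

### B. Time evolution formulation

Equation (1) becomes
$$w\,\partial_t^2\Theta+L\Theta=\Sigma\mathcal P,\qquad w=\frac{K^2}{\Delta}-a^2\sin^2\theta,\qquad L=-\partial_r\Delta\partial_r-\nabla^2_{S^2}+\mu^2\Sigma .\tag{2}$$
Let $\mathcal H=L^2(w\,dr\,d\Omega)$. Let $\mathcal E$ be the completion of the smooth functions compactly supported in $r>r_+$ under $\|u\|_{\mathcal E}^2=\int uLu\,dr\,d\Omega$. Homogeneous solutions conserve $\|u\|^2_{\mathcal E}+\|\partial_tu\|^2_{\mathcal H}$.

The operator $H=w^{-1}L$ is a weighted Laplacian for the complete metric $w(dr^2/\Delta+d\Omega^2)$, plus a positive potential. Such operators are essentially self-adjoint on compactly supported smooth functions [15].

### C. Scalar field initial data

Let $\mathcal F$ be the real axisymmetric functions that are smooth on $[r_+,\infty)\times S^2$ and are $O(r^{-4})$ together with all their derivatives. It contains $\Sigma\mathcal P$ and is preserved by $f\mapsto L(f/w)$.

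We call data $(\Theta,\partial_t\Theta)|_{t=0}=(\Theta_{\rm ini},\Pi_{\rm ini})$ *admissible* if $r^2\Theta_{\rm ini}$ and $w\Pi_{\rm ini}$ lie in $\mathcal F$. This covers all smooth compactly supported data. It also covers the zero, Gaussian and QBS data of Ref. [4], whose $m=0$ parts vanish. With
$$f_c=\Sigma\mathcal P-L\Theta_{\rm ini}\in\mathcal F,\qquad f_s=w\Pi_{\rm ini}\in\mathcal F,$$
the solution is
$$\Theta(t)=\Theta_{\rm ini}+\frac{1-\cos t\sqrt H}{H}\,\frac{f_c}{w}+\frac{\sin t\sqrt H}{\sqrt H}\,\frac{f_s}{w}.\tag{3}$$

## III. Analytical framework

We fix $\ell$ and a compact range of observation radii in $r>r_+$. All estimates are uniform on this range. Constants $C,c,p$ may change from line to line and do not depend on $j$, $\omega$ or $t$, except where $j$ is explicitly fixed. Exponents $p$ are also independent of the data. In estimates we set $M=1$.

### A. Separation of variables

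For real $\omega\ge0$ define
$$k^2=-\kappa^2=\omega^2-\mu^2,\qquad Z=M(2\omega^2-\mu^2),$$
with $k>0$ above the threshold $\omega=\mu$ and $\kappa>0$ below it. The angular part of $L-\omega^2w$ is
$$\mathcal A_\omega=-\nabla^2_{S^2}+a^2\mu^2+a^2k^2\sin^2\theta .$$
Its eigenvalues $\Lambda_j$ are simple, and we take real normalized eigenfunctions $S_j$, analytic in $\omega$. A dot denotes $d/d\omega$ and a prime denotes $d/dr$. We have
$$j(j+1)\le\Lambda_j\le j(j+1)+a^2\max(\omega^2,\mu^2),\qquad 0\le\dot\Lambda_j\le2a^2\omega .$$
Put $\beta_j=\langle Y_\ell,S_j\rangle$ and $f_j(r)=\langle S_j,f\rangle$. At threshold $S_j=Y_j$, so $\beta_j(\mu)=\delta_{j\ell}$.

For a radial function $R$ we write $U=\sqrt\Delta\,R$. The radial equation is $U''+QU=0$, with
$$Q=\frac{\omega^2K^2+b^2-\Delta(\Lambda+\mu^2r^2)}{\Delta^2}=k^2+\frac{2Z}{\rho}-\frac{\Lambda}{\Delta}+q .\tag{4}$$
Here $q$ is rational in $\rho$, independent of $\Lambda$, and $O((1+\omega^2)\rho^{-2})$ at infinity. Along $\Lambda=\Lambda_j(\omega)$ and away from the horizon,
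$$2\omega\le\dot Q\le C\omega .\tag{5}$$

Let $R_H\sim e^{-i\omega r_*}$ be the solution ingoing at the horizon. Its conserved flux is
$$\mathrm{Im}(\bar U_HU_H')=-\omega K_+ .\tag{6}$$
Let $R_I$ be outgoing at infinity for $\omega>\mu$, and decaying for $\omega<\mu$. By (6), the Wronskian $W=U_IU_H'-U_I'U_H$ is nonzero for $\omega>0$. Define
$$\mathcal Gh(r)=\int_{r_+}^\infty\frac{R_H(r_<)R_I(r_>)}{W}\,h(s)\,ds,\tag{7}$$
where $r_<$ and $r_>$ are the smaller and larger of $r$ and $s$. Write $\mathcal G_j$ for $\mathcal G$ at $\Lambda=\Lambda_j$, and set
$$g_j[f]=\beta_j\,\mathcal G_jf_j,\qquad g=\sum_jg_j,\qquad \sigma_j=\omega^{-1}\mathrm{Im}\,g_j,\qquad\sigma=\sum_j\sigma_j .$$

### B. Spectral representation and mode sums

**Proposition 1.** For $f\in\mathcal F$ and any bounded Borel function $\varphi$,
$$\big[\varphi(\sqrt H)(f/w)\big]_\ell=\frac2\pi\int_0^\infty\varphi(\omega)\,\omega^2\sigma[f]\,d\omega\tag{8}$$
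as distributions in $r$.

**Proposition 2.** There is $j_0>\ell$ such that, for $f\in\mathcal F$:

(a) $|g|+|\dot g|\le C\omega^p$ for $\omega\ge2\mu$.

(b) $\sum_{j\ge j_0}(|g_j|+|\dot g_j|)\le C$ for $\mu<\omega\le2\mu$.

(c) For $j\ge j_0$, $\ \int_0^\mu|\sigma_j|\,d\omega\le(C/j)^j$ and $\int_0^\mu|\dot\sigma_j|\,d\omega\le C^j$.

(d) Each $\sigma_j$ is $C^1$ on $[0,\infty)\setminus\{\mu\}$.

Proposition 2 is proved in App. B and Proposition 1 in App. C. Part (c) is the estimate that controls the long-lived QBSs of high angular momentum.

We also use three elementary facts about $u''+Qu=-h$ with real $Q$.

- **(T1)** If $h=0$ and $Q\ge0$ is nonincreasing, then $|u'|^2+Q|u|^2$ is nonincreasing. So, on an interval of length $d$ where $Q\ge0$ is monotone, transfer matrices have norm at most $C(1+d)(1+\max\sqrt Q)$. This holds in both directions, since they are unimodular.
- **(T2)** If $h=0$ and $|Q|\le\chi^2$ with $\chi>0$ decreasing, then $(|u'|^2+\chi^2|u|^2)^{1/2}$ grows at most by the factor $\exp\int\chi$.
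- **(T3)** If $Q\le0$ on $[r_1,r_2]$, then $|u(r)|\le\max_i|u(r_i)|+(r-r_1)\|h\|_{L^1}$. This includes $r_2=\infty$ for decaying $u$.

The first two follow by differentiation. The third is the maximum principle.

## IV. Results

### A. Effect of the mass term on the stationary hair

**Theorem 1.** Equation (2) has exactly one stationary solution $\Theta_h\in\mathcal E$. It is smooth up to the horizon, and
$$\Theta_h=\frac{\mathcal P}{\mu^2}+O(r^{-9})=\frac{72\,\hat\alpha M^4a\cos\theta}{\mu^2r^7}+O(r^{-9}).\tag{9}$$

*Proof.* Existence and uniqueness follow from the Riesz representation theorem in $\mathcal E$.

Take $y=\sqrt{r-r_+}$ as the radius in a plane. Then $\partial_r\Delta\partial_r$ is the radial part of $\frac14\nabla\cdot(y^2+2b)\nabla$, so $L$ is elliptic on $\mathbb R^2\times S^2$. The set $y=0$ has zero capacity, so the equation holds across it and elliptic regularity applies. A smooth rotation-invariant function is a smooth function of $y^2$.

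Finally, $u=\Theta_h-\mathcal P/\mu^2\in\mathcal E$ satisfies $Lu=O(r^{-7})$, while $Lr^{-9}\ge\frac12\mu^2r^{-7}$ for large $r$. The maximum principle gives $|u|\le Cr^{-9}$. ∎

The relation $\Theta\approx\mathcal P/\mu^2$ is familiar from integrating out a heavy field. Here it is the true asymptotic behaviour for every $\mu>0$. For $\hat\alpha a\ne0$, a Yukawa form such as that of Ref. [6] therefore cannot hold at arbitrarily large radii.

### B. Characteristic spectrum near the mass threshold

Let $R_\ell$ be $R_H$ at $\omega=\mu$ and $j=\ell$. It solves
$$(\Delta R_\ell')'+\Big[\frac{2M\mu^2rK}{\Delta}-\ell(\ell+1)\Big]R_\ell=0 .\tag{10}$$
Define amplitudes and a reflection coefficient by
$$R_\ell\simeq r^{-3/4}\big(A_{\rm in}e^{-i\xi}+A_{\rm out}e^{i\xi}\big)\quad(r\to\infty),\qquad \xi=\mu\sqrt{8Mr}-\frac\pi4,\qquad\gamma_\ell=-\frac{A_{\rm out}}{A_{\rm in}} .$$
The outgoing wave $r^{-3/4}e^{i\xi}$ has flux $\mathcal J=\mu\sqrt{2M}$. Thus (6) gives
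$$1-|\gamma_\ell|^2=\frac{K_+}{\sqrt{2M}\,|A_{\rm in}|^2}>0 .\tag{11}$$
For $\omega<\mu$, set $\nu=Z/\kappa$ and $z=e^{2\pi i\nu}$.

**Proposition 3.** Fix $j$ and $f\in\mathcal F$. For small $\delta>0$, the function $g_j[f]$ has bounded variation on $(\mu,\mu+\delta)$. On $(\mu-\delta,\mu)$ it differs by a function of bounded variation from
$$\delta_{j\ell}\,D[f]\,\frac{z}{1-\gamma_\ell z},\qquad D[f]=-\frac{i\,R_\ell(r)}{2\mathcal JA_{\rm in}^2}\int_{r_+}^\infty R_\ell\,[f]_\ell\,ds .\tag{12}$$

*Proof.* **Step 1: a solution that is smooth through the threshold.** Continue the radial equation to the ray $\rho=se^{3\pi i/4}$, $s\ge s_0$. For $y(s)=U(\rho)$ it reads
$$-y_{ss}+Vy=0,\qquad V=iQ=ik^2+\frac{2Ze^{-i\pi/4}}{s}+O(s^{-2}).$$
The term $ik^2$ is imaginary on both sides of the threshold. Hence $\mathrm{Re}\,V\ge c/s$ for $|\omega-\mu|\le\delta$ and large $s_0$.

Any solution of $-y_{ss}+Vy=h$ therefore obeys $-|y|_{ss}+(c/s)|y|\le|h|$ as a distribution. For small $c'$, the function $\bar y=e^{-c'\sqrt s}$ satisfies $-\bar y_{ss}+(c/s)\bar y\ge(c/2s)\bar y$. By comparison, a bounded solution with source $O(e^{-c'\sqrt s})$ is unique given $y(s_0)$, and is $O(e^{-c''\sqrt s})$ for any $c''<c'$. It exists as a limit of Dirichlet problems on finite intervals.

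Take $h=0$ and $y(s_0)=1$. All $\omega$-derivatives of $V$ are bounded, so the same comparison applies repeatedly to difference quotients in $\omega$. Thus $y$ is smooth in $\omega$ across $\mu$. Continuing it through the upper half-plane defines a solution $U_+$, smooth in $\omega$ at each fixed $\rho$.

**Step 2: the connection formula.** We use the following classical result [16, Ch. 7, §2]. At an irregular singular point of rank one with distinct exponents, each formal solution $e^{\lambda\rho}\rho^{\eta}(1+O(1/\rho))$ is asymptotic to a unique solution on the ray $\lambda\rho<0$. The asymptotics persist when the ray is rotated by less than $3\pi/2$. At $\omega=\mu$ we apply this in the variable $\sqrt\rho$.

By the uniqueness in Step 1, on $0\le\arg\rho\le\pi$ the solution $U_+$ is asymptotic to a multiple of
$$e^{ik\rho}\rho^{iZ/k}\ \ (\omega>\mu),\qquad e^{-i\pi/4}\rho^{1/4}e^{i\sqrt{8Z\rho}}\ \ (\omega=\mu),\qquad e^{\kappa\rho}(\rho e^{-i\pi})^{-\nu}\ \ (\omega<\mu).$$
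In particular, $U_+$ is the outgoing solution for $\omega>\mu$.

For $\omega\le\mu$, the potential $Q$ is real and negative on $\arg\rho=\pi$, $|\rho|\ge s_0$. The last two solutions decay there, so they are real and have no zeros there. We normalize $U_+(s_0e^{i\pi})$ to be the real, $\omega$-independent number for which the multiple at $\omega=\mu$ equals one. This preserves smoothness and makes the multiple real for $\omega<\mu$.

On the positive axis, $\mathrm{Im}(e^{-i\pi\nu}U_+)$ then has no growing part. With $U_-=\bar U_+$, we obtain the exact formula
$$U_I=U_+-zU_-\qquad(\omega<\mu).\tag{13}$$
This solution is nonzero because the flux of $U_+$ is close to $\mathcal J$.

Put $W_\pm=U_\pm U_H'-U_\pm'U_H$. At threshold, $W_+=-2i\mathcal JA_{\rm in}$ and $W_-=2i\mathcal JA_{\rm out}$, with the amplitudes of mode $j$. By (11), $W=W_+-zW_-$ stays away from zero.

**Step 3: the source at large distance.** Increase $s_0$ and decrease $\delta$ so that $Q(s_0)>0$ and $Q'<0$ for $\rho\ge s_0$. Then $Q$ has no further zero for $\omega\ge\mu$. For $\omega<\mu$ it has one, at $\rho_t\asymp\kappa^{-2}$. Wherever $Q\ge0$, (T1) and Duhamel's formula give
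$$|U_\pm|\le C\rho,\qquad|\dot U_\pm|\le C\rho^3 .\tag{14}$$
Both $f_j/\sqrt\Delta$ and its $\omega$-derivative are $O(\rho^{-5})$. So $g_j$ is $C^1$ on $[\mu,\mu+\delta]$, which proves the first claim.

Below threshold, call a function $E$ *negligible* if $|E|\le C\kappa^2$ and $|\dot E|\le C\kappa^{-1}$. Such a function has bounded variation. Since $|\dot z|\le C\kappa^{-3}$, freezing a smooth coefficient at $\omega=\mu$ while keeping $z$ produces a negligible error.

We must check that this also holds for $\int_r^\infty R_If_j\,ds$. Let $e$ be its integrand minus the frozen integrand.

For $\rho\le\rho_t$, Eq. (5) shows that (14) holds at all frequencies between $\omega$ and $\mu$. Hence $|e|\le C\kappa^2\rho^{-2}$ and $|\dot e|\le C\kappa^{-1}\rho^{-2}$.

For $\rho\ge\rho_t$, the function $|U_I|$ decreases from a value $O(\kappa^{-2})$. Moreover, $Q\le-\kappa^2/4$ beyond $C\kappa^{-2}$, so $\|U_I\|_{L^1(\rho_t,\infty)}\le C\kappa^{-4}$. By (13) and (14), $|\dot U_I(\rho_t)|\le C\kappa^{-6}$. Then (T3) gives $|\dot U_I|\le C\kappa^{-4}\rho$. Thus $|e|\le C\rho^{-4}$ and $|\dot e|\le C\kappa^{-4}\rho^{-4}$, whose integrals are $O(\kappa^6)$ and $O(\kappa^2)$.

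The error is therefore negligible.

**Step 4: the frozen kernel.** Freezing replaces $\beta_j$ by $\delta_{j\ell}$. For $j=\ell$ we have $W_-/W_+=\gamma_\ell$ and $R_+W_--R_-W_+=2i\mathcal JR_\ell$. Hence
$$\frac{R_+-zR_-}{W_+-zW_-}=\frac{R_+}{W_+}-\frac{i\,R_\ell}{2\mathcal JA_{\rm in}^2}\,\frac{z}{1-\gamma_\ell z}.\tag{15}$$
The first term contributes a constant, and the second gives (12). ∎

The poles of (12) lie at
$$\nu=n+\frac{i}{2\pi}\log\gamma_\ell,\qquad n\in\mathbb Z .\tag{16}$$
For large $n$, this is a hydrogen-like ladder $\omega\simeq\mu[1-(\mu M)^2/2\nu^2]$ with a complex quantum defect. No smallness of $\mu M$ or $a/M$ is required. By (11), every line is damped. The dCS coupling affects only the overall strength $D$.

### C. Late-time evolution of the hair

Define the excitation coefficient
$$\mathcal I_\ell=\int_{r_+}^\infty R_\ell\,[f_c-i\mu f_s]_\ell\,dr\tag{17}$$
and the series
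$$\mathcal T_\ell(t)=\sum_{n=1}^\infty n^{1/3}\gamma_\ell^{\,n-1}\exp\Big[\tfrac{3i}{2}\mu\,(2\pi nM)^{2/3}t^{1/3}\Big].\tag{18}$$

**Theorem 2.** Let $|a|<M$ and $\mu>0$, and take admissible data. For every $\ell$ and every $\epsilon>0$, as $t\to\infty$,
$$\boxed{\;[\Theta(t)-\Theta_h]_\ell(r)=\frac{(2\pi M)^{1/3}}{\sqrt{12\pi M\mu^3}}\;t^{-5/6}\,\mathrm{Re}\Big[\frac{\mathcal I_\ell R_\ell(r)}{A_{\rm in}^2}\,e^{i\pi/4-i\mu t}\,\mathcal T_\ell(t)\Big]+O(t^{-1+\epsilon})\;}\tag{19}$$
uniformly on compact subsets of $r>r_+$.

*Proof.* **Step 1: subtracting the hair.** Apply (8) to $H^n(f/w)=f^{(n)}/w$, where $f^{(n)}\in\mathcal F$. This shows that $\sigma[f]=\omega^{-2n}\sigma[f^{(n)}]$. By Proposition 2(a), $\sigma$ and $\dot\sigma$ decay faster than any power of $\omega$. With the rest of Propositions 2 and 3, $\sigma$ is integrable.

For $\eta>0$, the functions $(H+\eta)^{-1}(f_c/w)=(L+\eta w)^{-1}f_c$ are bounded in $\mathcal E$. As $\eta\to0$, any weak limit solves $Lu=f_c$, and so equals $\Theta_h-\Theta_{\rm ini}$. Hence $[\Theta_h-\Theta_{\rm ini}]_\ell=\frac2\pi\int\sigma[f_c]\,d\omega$. Equations (3) and (8) now give
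$$[\Theta(t)-\Theta_h]_\ell=\frac2\pi\int_0^\infty\Big(\omega\sin\omega t\;\sigma[f_s]-\cos\omega t\;\sigma[f_c]\Big)d\omega .\tag{20}$$

**Step 2: the remainder.** A piece of the amplitude with bounded variation contributes $O(1/t)$, by integration by parts. This handles $\omega>\mu$. It also handles the modes $j<j_0$ below threshold, apart from the term (12).

By Proposition 2(c), the modes $j\ge j_0$ below threshold contribute at most
$$\sum_j\min\big\{(C/j)^j,\;C^j/t\big\}\le t^{-1+\epsilon}\sum_jC^jj^{-\epsilon j}=O(t^{-1+\epsilon}).$$

**Step 3: the tail.** In the term (12) we replace $1/\omega$ by $1/\mu$, which is a negligible change. Put $x=\mu-\omega$. Then $\nu=M\mu^{3/2}(2x)^{-1/2}$ plus $x^{1/2}$ times a smooth function. Dropping the second part makes an error $O(x^{1/2})$ with derivative $O(1/x)$. Splitting the integral at $x=1/t$ shows that this contributes $O(t^{-1}\log t)$.

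Now expand $z/(1-\gamma_\ell z)=\sum_{n\ge1}\gamma_\ell^{n-1}z^n$. The products $z^ne^{i\omega t}$ have a monotone phase derivative of size at least $t$. Their integrals are $O(1/t)$, uniformly in $n$. What remains of (20) is
$$\frac1\pi\,\mathrm{Re}\Big[\Big(D[f_s]+\frac i\mu D[f_c]\Big)e^{-i\mu t}\sum_{n\ge1}\gamma_\ell^{n-1}\int_0^\delta e^{i(xt+c_nx^{-1/2})}dx\Big],\qquad c_n=\sqrt2\,\pi nM\mu^{3/2}.$$
The stationary point is $x_n=\frac\mu2(2\pi nM/t)^{2/3}$. Terms with $x_n>\delta/2$ have $n>ct$ and are exponentially small.

For the other terms, the substitution $x=x_ny$ turns the phase into $x_nt\,(y+2y^{-1/2})$. Stationary phase at $y=1$ gives, uniformly in $n$,
$$\int_0^\delta e^{i(xt+c_nx^{-1/2})}dx=\sqrt{\frac{4\pi x_n}{3t}}\;e^{3ix_nt+i\pi/4}+O(1/t).$$
Finally, $D[f_s]+\frac i\mu D[f_c]=\mathcal I_\ell R_\ell/(2\mu\mathcal JA_{\rm in}^2)$. Summing over $n$ yields (19). ∎

**Theorem 3.** For all axisymmetric data in $\mathcal E\times\mathcal H$, $\Theta(t)\to\Theta_h$ in $L^2_{\rm loc}(r>r_+)$. For admissible data, the convergence is locally uniform together with all spatial derivatives.

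*Proof.* Let $\psi=\Theta-\Theta_h$. Energy conservation bounds $\psi(t)$ in $H^1_{\rm loc}$. For admissible data every multipole tends to zero by Theorem 2, so compactness gives $\psi\to0$ in $L^2_{\rm loc}$. Admissible data are dense in $\mathcal E\times\mathcal H$, and the energy of the difference of two solutions is conserved. This proves the first claim.

For admissible data, every $\partial_t^n\psi$ has finite energy. Elliptic estimates for $L\partial_t^n\psi=-w\,\partial_t^{n+2}\psi$ then bound all derivatives locally, uniformly in $t$. Compactness gives the second claim. ∎

The first claim includes the remaining data of Ref. [4], in which the field starts from the massless dCS hair.

**Proposition 4.** Let $\hat\alpha a\ne0$ and take zero data. Then $\mathcal I_1\neq0$ for all sufficiently small $\mu$, and for all $\mu>0$ outside a discrete set. Whenever $\mathcal I_1\ne0$,
$$0<\limsup_{t\to\infty}\,t^{5/6}\,\big|[\Theta(t)-\Theta_h]_1(r)\big|<\infty\qquad\text{for every }r>r_+ .$$

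The proof is in App. A.

## V. Summary and conclusions

**What does the hair settle to?** At decoupling it settles to the stationary field $\Theta_h$, whatever the finite-energy axisymmetric data. The oscillations of the hair reported in Ref. [4] are therefore transients, although they can be very long-lived.

**What determines its spectrum?** Near $\omega=\mu$, each multipole responds through the damped ladder (16). The reflection coefficient comes from the single ordinary differential equation (10).

**How do the oscillations die away?** They follow Eq. (19). The exponent and phase drift are independent of spin. The spin enters through $R_\ell$, $\gamma_\ell$ and $\mathcal I_\ell$. When $|\gamma_\ell|$ is close to one, many terms of (18) contribute, and a fit to $t^{-5/6}\sin\mu t$ misses the resulting beats.

Theorems 2 and 3 use only that $\Sigma\mathcal P\in\mathcal F$. They therefore hold for the Gauss–Bonnet hair of Ref. [5]. With $\mathcal P=0$, they hold for the free axisymmetric Klein–Gordon field on Kerr.

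The constants in our estimates depend on $\ell$, $a$ and $\mu$. We have not proved a decay rate for the sum over all multipoles, nor estimated when the tail starts to dominate. Extremal BHs and backreaction, including possible synchronized hair with $m\ne0$, are also outside these results.

## Appendix A: Dipole projection of the Pontryagin density

We prove Proposition 4. With $x=\cos\theta$ and $\zeta=r-iax$, we have $\Sigma\zeta^{-6}=(2r-\zeta)\zeta^{-5}$, and
$$\int_{-1}^1x\,(2r-\zeta)\zeta^{-5}dx=\frac1{2a^2}\Big[\frac{(\zeta-r)^2}{\zeta^4}\Big]_{r-ia}^{r+ia}=\frac{4iar(r^2-a^2)}{K^4}.$$
For zero data this gives
$$\mathcal I_1=48\sqrt{3\pi}\,\hat\alpha M^4a\int_{r_+}^\infty\frac{r(r^2-a^2)}{K^4}\,R_1\,dr .\tag{A1}$$
The weight is positive and $O(r^{-5})$. As $\mu\to0$, $R_1\to\rho/b>0$ pointwise, and $R_1$ is bounded near the horizon by (B3) below.

At threshold, $Q=Q_1-2/\Delta$, where $Q_1=(2M\mu^2rK+b^2)/\Delta^2$ is positive and decreasing. The quantity $X=|U'|^2+(Q_1+2/\Delta)|U|^2$ obeys $X'\le2\sqrt2\,X/\sqrt\Delta$. Hence $|R_1|\le Cr^{\sqrt2}$ uniformly for small $\mu$. By dominated convergence, $\mathcal I_1$ has a nonzero limit as $\mu\to0$.

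Next, $\mathcal I_1$ is analytic in $\mu>0$. On $(r_+,r_0]$, for any fixed $r_0$, this follows from App. B2. On $[r_0,\infty)$, write $R_1=A_{\rm in}R_-+A_{\rm out}R_+$ and rotate the two integrals onto $r_0\mp i[0,\infty)$. There the solutions are holomorphic in $\mu$ near the positive axis and decay like $e^{-c\sqrt{|r|}}$. The zeros of $\mathcal I_1$ are therefore isolated.

Finally, $R_1$ never vanishes, by (6). As a function of $t^{1/3}$, the series $\mathcal T_1$ has bounded derivative and mean square $\sum_nn^{2/3}|\gamma_1|^{2n-2}\ge1$. It is asymptotically constant over each period $2\pi/\mu$, so (19) gives the claim. ∎

## Appendix B: Error estimates

We prove Proposition 2. Choose $r_0$ beyond the observation radii, and so large that $Q\le-\mu^2/2$ for $r\ge r_0$ and $\omega\le\mu/2$. Write $\rho_0=r_0-M$ and $\|h\|_*=\sup r^4|h|$.

### 1. Angular functions

On any bounded range of $\omega$, and for large $j$,
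$$\|\dot S_j\|+|\ddot\Lambda_j|\le C,\qquad|\beta_j|+|\dot\beta_j|\le(C|k|/j)^{j-\ell-2}.\tag{B1}$$

To see this, let $k^2$ range over a fixed complex disc. The gaps of $-\nabla^2_{S^2}$ grow with $j$. Analytic perturbation theory [17] therefore gives holomorphic eigenpairs for large $j$, with $\|S_j\|\le2$ and $|\Lambda_j-j(j+1)|\le C$.

Let $s_n$ be the norm of the projection of $S_j$ onto degrees at most $n$. Multiplication by $\sin^2\theta$ shifts the degree by at most two. So the eigenvalue equation gives
$$\tfrac12j(j-n)\,s_n\le a^2|k|^2s_{n+2}\qquad(n<j).$$
By parity, $\beta_j=0$ unless $j-\ell=2d$ is even. Iterating then gives
$$|\beta_j|\le\frac{2\,(a^2|k|^2/j)^d}{d!}\le(C|k|/j)^{j-\ell}.$$
Cauchy's estimate on a disc of radius $|k|^2$ bounds $\dot\beta_j$. On a disc of fixed radius, it gives the other bounds in (B1).

For $\omega\ge2\mu$, repeated application of $1+\mathcal A_\omega$ gives, for every $n$,
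$$|\beta_j|+\|f_j\|_*\le C_n\,\omega^{2n}(1+j)^{-2n}.\tag{B2}$$

### 2. Solutions at the two ends

**Horizon.** Write $R_H=e^{-i\omega r_*}v_H$. Then
$$v_H(r)=1+\int_{r_+}^r\frac{ds}{\Delta(s)}\int_{r_+}^se^{2i\omega(r_*(s)-r_*(y))}(\Lambda+\mu^2y^2+2i\omega y)\,v_H(y)\,dy .$$
Let $x=r-r_+$ and $B=1+|\Lambda|+|\omega|$, and allow complex $\Lambda$ and $|\mathrm{Im}\,\omega|\le b/2K_+$. For $r\le r_0$, the exponential is at most $C[(s-r_+)/(y-r_+)]^{1/2}$. Since $\Delta\ge2bx$, the $n$th iterate is at most $(CBx)^n/(n!)^2$. So $v_H$ is holomorphic in $(\omega,\Lambda)$, and
$$|v_H-1|\le CBx\,e^{C\sqrt{Bx}},\qquad|v_H'|\le CB\,e^{C\sqrt{Bx}} .\tag{B3}$$
Cauchy's estimate bounds the parameter derivatives. For bounded $\omega$ and $\Lambda=\Lambda_j$, all these bounds are at most $C^j$.

**Infinity, for $\omega>\mu$.** Let $N=2+\omega+\Lambda+1/k$. Write $U_I=e^{i\phi}v_I$ with $\phi=k\rho+(Z/k)\log\rho$. The function $E=Q-\phi'^2+i\phi''$ satisfies $|E|\le N^p|\rho|^{-2}$, and
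$$v_I(\rho)=1-\int_\rho^{\rho+i\infty}\Big[\int_\rho^se^{2i(\phi(s)-\phi(y))}dy\Big]E(s)\,v_I(s)\,ds .$$
Take $\mathrm{Re}\,\rho\ge N^{p_1}$ with $p_1$ large, and let $(\omega,\Lambda)$ vary in complex discs of radius $N^{-p_1}$. Then $\mathrm{Re}\,\phi'\ge k/2$, so the bracket is at most $1/k$ and the equation is a contraction. For real $\rho\ge N^{p_1}$,
$$|v_I-1|+|v_I'|\le N^p/\rho\le\tfrac12 .\tag{B4}$$
By Cauchy's estimate, the parameter derivatives of $U_I$ and $U_I'$ are at most $N^p\rho$.

### 3. Frequencies above the mass

We claim that, for $\omega>\mu$ and $\Lambda\ge0$,
$$|\mathcal Gh|+|\partial_\omega\mathcal Gh|+|\partial_\Lambda\mathcal Gh|\le N^p\|h\|_* .\tag{B5}$$

Let $r_A=r_++N^{-p_1}$ and $r_B=M+N^{p_1}$. On $[r_A,r_B]$, the function $u=\sqrt\Delta\,\mathcal Gh$ solves $u''+Qu=-\tilde h$, where $\tilde h=h/\sqrt\Delta$. At the ends it obeys $u'-m_{A,B}\,u=d_{A,B}$, with
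$$m_A=\frac{U_H'}{U_H},\quad d_A=-\frac1{U_H}\int_{r_+}^{r_A}R_Hh\,ds,\qquad m_B=\frac{U_I'}{U_I},\quad d_B=\frac1{U_I}\int_{r_B}^\infty R_Ih\,ds .$$
By (B3) and (B4), the $m$'s and their first parameter derivatives are at most $N^p$. The $d$'s and their derivatives are at most $N^p\|h\|_*$. Flux conservation gives $-\mathrm{Im}\,m_A\ge N^{-p}$ and $\mathrm{Im}\,m_B\ge N^{-p}$.

Set $X=\sup|u|$ and $Y=|d_A|+|d_B|+\|\tilde h\|_{L^1}$. Integrating $(\mathrm{Im}\,\bar uu')'=-\mathrm{Im}\,\bar u\tilde h$ gives
$$\mathrm{Im}\,m_B\,|u(r_B)|^2-\mathrm{Im}\,m_A\,|u(r_A)|^2\le XY .$$
So the Cauchy data at both ends are at most $N^p(\sqrt{XY}+Y)$.

Now $\Delta^2Q=k^2r^4+2M\mu^2r^3+c_2r^2+2M\Lambda r+c_0$ for some real $c_2$ and $c_0$. By Descartes' rule it has at most three positive roots. It is positive at $r_+$ and at infinity, so $Q$ is negative on at most one interval in $r>r_+$. Being rational of bounded degree, $Q$ also has a bounded number of monotone pieces.

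We apply (T1) and Duhamel's formula from each end up to the barrier, and (T3) inside it. This gives $X\le N^p(\sqrt{XY}+Y)$, and hence $X\le N^pY$ with a larger $p$. The parameter derivatives of $u$ solve the same boundary problem with data at most $N^p(X+\|h\|_*)$. This proves (B5).

Part (b) follows from (B1) and (B5), since its terms are at most $(Ck/j)^{j-\ell-2}(Cj/k)^p$.

For part (a), use $\langle S_i,\dot S_j\rangle=\langle S_i,\dot{\mathcal A}_\omega S_j\rangle/(\Lambda_j-\Lambda_i)$ for $i\ne j$. This gives
$$\dot g=\sum_j\beta_j\big[(\partial_\omega+\dot\Lambda_j\partial_\Lambda)\mathcal G\big]_{\Lambda_j}f_j+\sum_{i\ne j}\beta_i\,\langle S_i,\dot{\mathcal A}_\omega S_j\rangle\,\frac{\mathcal G_j-\mathcal G_i}{\Lambda_j-\Lambda_i}\,f_j .$$
The divided differences are bounded by (B5), so no estimate of eigenvalue gaps is needed. By (B2), both sums are $O(\omega^p)$, as is $g$ itself.

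### 4. Frequencies below the mass

Take $U_I$ real, with $(U_I,U_I')(r_0)=(\sin\vartheta,\cos\vartheta)$, and put $T=1+|\dot\vartheta|$. Equation (6) implies
$$\mathrm{Im}(U_H\bar W)=\omega K_+U_I .\tag{B6}$$
Therefore
$$\sigma_j=\beta_j\tau_j,\qquad\tau_j=\frac{K_+}{|W|^2}\,R_I(r)\int_{r_+}^\infty R_If_j\,ds .$$

**Counting resonances.** Integrating $(\dot U_IU_I'-U_I\dot U_I')'=\dot QU_I^2$ gives
$$\dot\vartheta=-\int_{r_0}^\infty\dot Q\,U_I^2\,dr\le0 .$$
For $\omega\le\mu/2$, we have $|U_I|\le e^{-\mu(r-r_0)/2}$ and so $T\le C$. Together with (5), this gives $\|U_I\|^2_{L^2(r_0,\infty)}\le CT$ for all $\omega<\mu$.

Each time $\vartheta$ passes a multiple of $\pi$, a zero of $U_I$ enters through $r_0$. Since $Q\le-\kappa^2+C/\rho$, all zeros lie in $\rho\le C\kappa^{-2}$, and Sturm comparison bounds their number by $C/\kappa$. Hence $\int_0^\omega T\,d\omega'\le C/\kappa$. Summing over dyadic ranges of $\kappa$,
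$$\int_0^\mu\kappa^2\,T\,d\omega\le C .\tag{B7}$$
This bound holds however narrow the individual resonances are.

**Inner region.** By (B3), $|\dot W|\le C^jT$. Equation (B6) and its radial derivative at $r_0$ give $|W|\ge\omega C^{-j}$.

At $\omega=0$, $R_H\ge1$ and $\Delta R_H'=\int_{r_+}^r(\Lambda_j+\mu^2s^2)R_H\,ds$. So $U_H$ and $U_H'$ are at least $c$ at $r_0$, while $U_IU_I'<0$ there. Thus $|W(0)|\ge c$, and $|W|\ge c-C^j\omega$ for $\omega\le\mu/2$. Combining the two lower bounds,
$$|W|\ge C^{-j}\qquad(0\le\omega<\mu).$$

Next insert $W=U_H'(r_0)\sin\vartheta-U_H(r_0)\cos\vartheta$ into (B6). The coefficients of $\sin\vartheta$ and $\cos\vartheta$ vanish at $\omega=0$, and (B3) controls two of their $\omega$-derivatives. Dividing by $\omega$, we obtain for $r\le r_0$
$$|R_I|\le C^j(1+r_*^2),\qquad|\dot R_I|\le C^jT\,(1+r_*^2).$$

For fixed $j$, the same argument shows $W\ne0$ on $[0,\mu)$, and all factors are smooth there. With (B5), this proves part (d).

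**Outer region.** For a suitable constant $c_1$, we claim that on $r\ge r_0$
$$|U_I|\le\Gamma,\qquad|\dot U_I|\le\Gamma T\rho,\qquad\Gamma=\begin{cases}C\kappa^{-p},&\kappa j\ge c_1,\\ C^jj^{2j}\kappa^{-p},&\kappa j<c_1.\end{cases}\tag{B8}$$

If $\kappa j\ge c_1$ with $c_1$ large, then $Q\le-\kappa^2+C/\rho-j^2/\rho^2\le0$ throughout. In this case set $\rho_2=\rho_0$.

If $\kappa j<c_1$ and $j$ is large, then $Z\ge M\mu^2/2$. So $Q'<0$ beyond $\rho_1=Cj^2$. On $[\rho_0,\rho_1]$ we apply (T2) with
$$\chi=\frac{j+C}{\sqrt\Delta}+\frac{C}{\sqrt\rho},\qquad\int_{\rho_0}^{\rho_1}\chi\,d\rho\le2j\log j+Cj .$$
Let $\rho_2\le C\kappa^{-2}$ be the first point at or beyond $\rho_1$ where $Q\le0$. On $[\rho_1,\rho_2]$ we apply (T1). All forward transfer matrices on $[\rho_0,\rho_2]$ are then at most $C^jj^{2j}\kappa^{-p}$.

This bounds $U_I$ on $[\rho_0,\rho_2]$. Duhamel's formula bounds $\dot U_I$ there, because its Cauchy data are at most $T$ and $\int_{\rho_0}^{\rho_2}|U_I|\,d\rho\le C\kappa^{-1}\sqrt T$.

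In both cases, $|U_I|$ decreases beyond $\rho_2$, and $Q\le-\kappa^2/4$ beyond $C\kappa^{-2}$. So $\|U_I\|_{L^1(\rho_2,\infty)}\le C\kappa^{-2}|U_I(\rho_2)|$. Applying (T3) to $\dot U_I$ completes the proof of (B8).

**Conclusion.** The $L^2$ bound on $U_I$ gives $|\tau_j|\le C^jT$. With (B1) and (B7), this proves the first estimate in part (c).

The bounds (B8) give $|\tau_j|+|\dot\tau_j|\le C^j\Gamma T$. Hence, for $j\ge\ell+p+4$,
$$|\dot\sigma_j|\le(C\kappa/j)^{j-\ell-2}\,C^j\,\Gamma T\le C^j\kappa^2T .$$
In the case $\kappa j<c_1$ we used $\kappa/j<c_1/j^2$. There the smallness of the angular overlap cancels the barrier factor $j^{2j}$. Equation (B7) now gives the second estimate in part (c). ∎

## Appendix C: Spectral representation

We prove Proposition 1. Let $h(r)$ be real, smooth and compactly supported, and put $\Phi=hY_\ell/w$. For $\omega$ in a compact set $J\subset(0,\infty)\setminus\{\mu\}$, define
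$$u=\sum_j\beta_jS_j\,\mathcal G_jh .$$
By App. B, the radial factors obey bounds $C^j$ uniformly on $J$. By (B1), the series converges and solves $(H-\omega^2)u=\Phi$.

The same bounds show that $u$ is bounded, and that $(\partial_{r_*}+i\omega)u\in\mathcal H$ near the horizon. At infinity, $u$ decays exponentially if $\omega<\mu$. If $\omega>\mu$, then $u=O(r^{-1})$ and $(\partial_{r_*}-ik)u=O(r^{-2})$. All these statements hold in $L^2(S^2)$.

Let $\chi=e^{-\eta\varsigma(r)}$, where $\varsigma\ge0$ is smooth and vanishes on the support of $h$. Choose $\varsigma=|r_*|/2\omega$ near the horizon. Near infinity, choose $\varsigma=r_*/2k$ if $\omega>\mu$ and $\varsigma=0$ otherwise. Then
$$(H-\omega^2-i\eta)(\chi u)=\Phi+e,\qquad e=[H,\chi]u-i\eta\chi u .$$
In each oscillatory end, the leading term $-2\,\partial_{r_*}\chi\,\partial_{r_*}u$ of the commutator cancels $-i\eta\chi u$. The remaining terms are either $\eta$ times a function bounded in $\mathcal H$, or of norm $O(\eta^{3/2})$. So $\|e\|_{\mathcal H}=O(\eta)$.

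For $F=f/w$ we obtain
$$\langle F,(H-\omega^2-i\eta)^{-1}\Phi\rangle_{\mathcal H}=\int f\chi u\,dr\,d\Omega-\langle(H-\omega^2+i\eta)^{-1}F,\,e\rangle_{\mathcal H}.$$
The spectral theorem gives $\int\|(H-E+i\eta)^{-1}F\|^2dE=\pi\|F\|^2/\eta$. The last term is therefore $O(\eta^{1/2})$ in $L^2(J)$. By symmetry of the kernel (7), the first term tends to $\int h\,g[f]\,dr$. Stone's formula now yields (8) away from $\omega=0$ and $\omega=\mu$.

Neither point carries spectral mass. Zero is not an eigenvalue, because $\|u\|_{\mathcal E}>0$ for $u\ne0$. The multipoles of an eigenfunction with eigenvalue $\mu^2$ would solve (10). Nonzero solutions of (10) oscillate without decay as $r_*\to-\infty$, so they do not lie in $\mathcal H$. ∎
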